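# Short proofs for Lanchier's evolutionary game on the lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanchier proved five theorems on the spatial game in which payoffs act as birth and death rates. We reprove all five at full strength. Every statement that a strategy wins follows from one short lemma and a monotone local density, with no coupling, shape theorem or percolation. This also gives almost sure fixation and explicit thresholds. Clustering follows by counting interfaces, and coexistence from one Lyapunov function and the standard comparison with oriented percolation.

## 1. The model and the theorems

Write $x\sim y$ if $x,y\in\mathbb Z^d$ and $0<\|x-y\|_\infty\le M$. Each site has $N=(2M+1)^d-1$ neighbours and a type $\eta(x)\in\{1,2\}$. Call type 1 sites *occupied* and type 2 sites *vacant*, and identify $\eta$ with its set of occupied sites. Let $k(x)$ be the number of occupied neighbours of $x$. A site of type $i$ has payoff
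$$\phi(x)=\frac{a_{i1}k(x)+a_{i2}(N-k(x))}{N}.$$
With $u^\pm=\max(\pm u,0)$, the site $x$ changes type at rate
$$r(x)=\frac1N\sum_{y\sim x,\ \eta(y)\ne\eta(x)}\big(\phi(y)^++\phi(x)^-\big).\tag{1}$$
The resulting configuration is denoted $\eta^x$. Except in Theorem 4(b), the initial law is a product measure with constant density in $(0,1)$.

Say that strategy $i$ *takes over* if almost surely every site is of type $i$ from some time on. This implies that $i$ *wins* in the sense of [1]: each site has type $i$ at arbitrarily large times, and $P(\eta_t(x)\neq i)\to0$. Put
$$B=\max(|a_{12}|,|a_{21}|,|a_{22}|).$$
The theorems are numbered as in [1].

**Theorem 1.** Strategy 1 takes over if
$$(N-1)\max(a_{22},a_{21})+a_{21}<(N-1)\min(a_{11},a_{12})+a_{12}.$$

**Theorem 2.** Strategy 1 takes over if $a_{11}>2NB$.

**Theorem 3.** Strategy 2 takes over if $a_{12}<0$ and $a_{11}<-3N^3B^2/|a_{12}|$.

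**Theorem 4.** Let $M=d=1$.

(a) Strategy 1 takes over if $a_{11}>\max(a_{22},a_{21})+a_{21}-a_{12}$.

(b) Suppose $a_{12}(a_{11}+a_{12})(a_{21}+a_{22})\ne0$. Then from any translation invariant law, $P(\eta_t(x)\ne\eta_t(y))\to0$ for all $x,y$.

**Theorem 5.** Let
$$c=\frac{2M\,((2M+1)^d-2)}{(M+1)\,(2M(2M+1)^{d-1}-1)}.$$
For all $a_{12},a_{21}$ there is $m>0$ such that, if $c\,a_{22}<a_{11}<-m$ and $c\,a_{11}<a_{22}<-m$, then
$$\liminf_{t\to\infty}P(\eta_t(x)\ne\eta_t(y))>0\quad\text{for all }x\ne y.$$

### Previous work and what is new

The five theorems are due to Lanchier [1], with the following differences:

- The conclusion there is "wins" rather than "takes over".
- The thresholds in Theorems 2 and 3 are not explicit.
- Theorem 1 also assumes $a_{12}>a_{21}$.
- Theorem 4(b) also assumes $a_{11}a_{21}a_{22}\neq0$ and $a_{11}+a_{12}\neq a_{21}+a_{22}$.

I know of no proofs other than those in [1]. Analogues for other dynamics appear in [2] and [3]. The more recent paper [3] still obtains its analogues of Theorems 2 and 3 from block constructions.

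The main contribution here is the simpler argument, which uses three lemmas in place of twenty-one.

| Theorem | Proof in [1] | Proof here |
|---|---|---|
| 1 | Coupling with the biased voter model | Count occupied sites |
| 2 | Richardson's shape theorem, perturbation, block construction, non-percolation of dry sites | Count occupied edges |
| 3 | Sparse configurations, invasion paths, block construction, non-percolation of dry sites | Count occupied edges and isolated occupied sites |
| 4(a) | Interface supermartingale and optional stopping | Count occupied edges |
| 4(b) | Drift and recurrence of interfaces, in several cases | Count interfaces |
| 5 | Tagged player, three hitting estimates, block construction | One Lyapunov function, block construction |

The proof of Theorem 5 needs a drift estimate in every direction. In [1] this is proved along the axes, and in other directions only for $(M,d)=(1,2)$. Section 4 covers all $(M,d)$, uniformly up to the boundary of the parameter cone.

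Two ideas are borrowed. Bounding the number of flips by a monotone density is the method of Nanda, Newman and Stein [4] for zero-temperature Ising dynamics. In Theorem 5, perturbing from $a_{12}=a_{21}=0$ and following the player nearest to a target is the plan of [1], which builds on [5]. No result of [1] is used.

### Standard facts

We use the usual graphical construction [6, Section 2]. Each site has a Poisson clock whose rate bounds (1), and an independent uniform mark at each ring decides whether the site flips. The process is Feller and preserves translation invariance. From a product measure it is a translation equivariant function of an i.i.d. family, so translation invariant events have probability 0 or 1.

Call $\zeta$ *accessible* from $\eta$ if it is reached by finitely many flips (possibly none), each of positive rate.

**(A)** If $\zeta$ is accessible from $\eta$, then $P^\eta(\eta_s=\zeta\text{ on }\Lambda)>0$ for every $s>0$ and finite $\Lambda$.

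Indeed, take a box containing $\Lambda$, the flipped sites and their neighbours. With positive probability its only rings before time $s$ are the required ones, in the right order and with suitable marks.

## 2. Takeover: Theorems 1, 2, 3 and 4(a)

**Lemma 1.** Fix a type $i$ and a finite nonempty set $F$. Let $E_t$ be the event that at time $t$ all of $F$ has type $i$, but some site of $F$ has a neighbour of the other type. Suppose that
$$\int_0^\infty P(E_t)\,dt<\infty\qquad\text{and}\qquad P(\eta_t\equiv i\text{ on }F)\not\to0 .$$
Then strategy $i$ takes over.

*Proof.* Let $I_t(x)=\mathbf 1\{\eta_t\equiv i\text{ on }x+F\}$. The rate at which $I_t(0)$ jumps from 1 to 0 is bounded, and it vanishes off $E_t$. So the expected number of such jumps is finite. Hence every $I_t(x)$ is eventually equal to a limit $I_\infty(x)$.

If $I_\infty(0)=1$ and $I_\infty(y)=0$ for some $y\sim0$, then $E_t$ holds for all large $t$. This has probability zero, so $I_\infty$ is almost surely constant in space. The event $\{I_\infty\equiv1\}$ is translation invariant and has probability $\lim_tP(I_t(0)=1)>0$. Its probability is therefore 1. ∎

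To check the hypotheses we use a local function $h$ and the formal sum $H$ of its translates. The increment $\Delta_zH=H(\eta^z)-H(\eta)$ is a finite sum. Translation invariance gives
$$\frac d{dt}E\,h(\eta_t)=E\,[r(0)\,\Delta_0H].\tag{2}$$

A *boundary pair* is a pair $(x,y)$ of neighbours with $x$ occupied and $y$ vacant. We will bound $r(z)\Delta_zH$ from below by a sum of local terms, one for each boundary pair containing $z$. Each boundary pair then receives one term from $x$ and one from $y$. Call their sum its *charge* $\Gamma(x,y)$. Translating each pair $(x,0)$ to $(0,-x)$ in (2) gives
$$\frac d{dt}E\,h(\eta_t)\ \ge\ E\sum_{y:\ (0,y)\text{ boundary pair}}\Gamma(0,y).$$
The function $h$ is bounded and $\Gamma$ takes finitely many values. So if all charges are nonnegative, then $E\,h(\eta_t)$ is nondecreasing and
$$\int_0^\infty P\big(\text{some boundary pair }(0,y)\text{ has positive charge at time }t\big)\,dt<\infty.\tag{3}$$

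Formula (1) itself gives one choice of charge:
$$N\,\Gamma(x,y)=p\,\Delta_yH+q\,\Delta_xH,\qquad p=\phi(x)^++\phi(y)^-,\quad q=\phi(x)^-+\phi(y)^+.\tag{4}$$
Note that $p-q=\phi(x)-\phi(y)$.

**Proof of Theorem 1.** Let $H$ count occupied sites, so that (4) gives $N\Gamma=\phi(x)-\phi(y)$. Since $x$ has a vacant neighbour and $y$ has an occupied one,
$$N\phi(x)\ge a_{12}+(N-1)\min(a_{11},a_{12}),\qquad N\phi(y)\le a_{21}+(N-1)\max(a_{21},a_{22}).$$
Thus every charge is positive. The density of type 1 is nondecreasing and (3) holds. Apply Lemma 1 with $F=\{0\}$ and $i=1$. ∎

**Proof of Theorems 2 and 4(a).** Let $H$ count *occupied edges*, meaning unordered pairs of occupied neighbours. Thus $h=\frac12k(0)\mathbf 1\{0\in\eta\}$. By (4),
$$N\Gamma=p\,k(y)-q\,k(x)\ge p-q\,k(x).$$
This is nonnegative if $k(x)=0$. It is positive if $k=k(x)\ge1$:

- In Theorem 2, $\phi(x)\ge ka_{11}/N-B>kB$. So $p>kB$ and $q\le B$.
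- In Theorem 4(a), $k=1$ and $2(p-q)\ge a_{11}+a_{12}-a_{21}-\max(a_{21},a_{22})>0$.

Hence $E\,h(\eta_t)\ge E\,h(\eta_0)>0$, so $P(\{0,z\}\subset\eta_t)\not\to0$ for some $z\sim0$. Take $F=\{0,z\}$ and $i=1$. On $E_t$, either $0$ or $z$ is the occupied end of a boundary pair with positive charge. By (3), Lemma 1 applies. ∎

**Proof of Theorem 3.** Call an occupied site *isolated* if it has no occupied neighbour. Put $\varepsilon=|a_{12}|/(2NB)\le\frac14$ and
$$H=-\#\{\text{isolated sites}\}-(1+\varepsilon)\,\#\{\text{occupied edges}\}.$$

Occupied sites have negative payoff, so a vacant site $y$ has $r(y)\le B$. When $y$ flips, each isolated neighbour contributes $-\varepsilon$ to $\Delta_yH$. Each other occupied neighbour contributes $-(1+\varepsilon)$.

An occupied site $x$ flips at rate at least $|\phi(x)|/N$ per vacant neighbour. If $x$ is isolated, then $|\phi(x)|=|a_{12}|$ and $\Delta_xH=1$. Otherwise $|\phi(x)|\ge|a_{11}|/N$ and $\Delta_xH\ge\varepsilon$, because the flip removes $k(x)\geq1$ occupied edges and isolates at most $k(x)$ sites.

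We may therefore use the charges
$$\Gamma(x,y)=\begin{cases}|a_{12}|/N-B\varepsilon=|a_{12}|/(2N)&\text{if $x$ is isolated},\\[2pt] \varepsilon|a_{11}|/N^2-B(1+\varepsilon)>\tfrac32B-\tfrac54B&\text{otherwise}.\end{cases}$$
All are positive. By (3) and translation invariance, the integral condition of Lemma 1 holds for $F=\{0\}$ and $i=2$.

Here
$$h=-\mathbf 1\{0\in\eta\}\big(\mathbf 1\{k(0)=0\}+\tfrac12(1+\varepsilon)k(0)\big),$$
which attains its minimum at the fully occupied configuration. Since $E\,h(\eta_t)\ge E\,h(\eta_0)>\min h$, the density of type 2 cannot tend to zero. Lemma 1 applies. ∎

## 3. Clustering: Theorem 4(b)

Let $H$ count *interfaces*, meaning pairs of neighbours of different types. A *block* is a maximal interval of one type. Let $g=r(0)\mathbf 1\{\{0\}\text{ is a block}\}$. By (2), the density of interfaces has derivative $-2E\,g(\eta_t)$. So the density decreases to a limit, and $\int_0^\infty E\,g(\eta_t)\,dt<\infty$. It suffices to show that the limit is zero.

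Suppose not, and let $\nu$ be a subsequential limit of the law of $\eta_t$ as $t\to\infty$. It is translation invariant with a positive density of interfaces. By the Feller property, $\int_0^1E^\nu g(\eta_s)\,ds=0$. By (A), translation invariance and Poincaré recurrence, there is then a configuration $\eta$ with infinitely many interfaces such that no block of length one can flip in any configuration accessible from $\eta$.

Take two adjacent finite blocks of $\eta$. Suppose one of them, of type $i$, has length at least two. Its end sites have payoff $b_i=(a_{i1}+a_{i2})/2\ne0$.

- If $b_i>0$, it can overrun the other block site by site. The last step flips a block of length one, a contradiction.
- If $b_i<0$, its outer end can flip. This shortens it and leaves the other block unchanged.

Repeating, we reach two adjacent blocks of length one. The one of type 1 has payoff $a_{12}\ne0$, so one of the two can flip. This is again a contradiction. ∎

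## 4. Coexistence: Theorem 5

Put $L=2M+1$, $R=M+1$ and $n=L^{d-1}$. Then $N=Ln-1\ge2n$ and
$$c=\frac{2M}{R}\cdot\frac{N-1}{N-n}<\frac LR<2,$$
where the first inequality reduces to $L<4M$. If $(M,d)=(1,1)$, then $c=1$ and the theorem is vacuous, so we exclude this case.

Write $\alpha=-a_{11}$ and $\beta=-a_{22}$. Dividing the payoff matrix by $\min(\alpha,\beta)$ only changes the time scale. It therefore suffices to find $\rho>0$ such that coexistence holds whenever
$$\alpha,\beta\in[1,c],\qquad |a_{12}|,|a_{21}|\le\rho .$$
One can then take $m=1+\max(|a_{12}|,|a_{21}|)/\rho$.

Let $w(y)=k(y)(N-k(y))$. When $a_{12}=a_{21}=0$, occupied sites flip at rate $\alpha w/N^2$ and vacant sites at rate $\beta w/N^2$.

Let $Q_j=\{-jM,\dots,jM\}^d$. Call an occupied site $x$ a *spike* if $M=1$ and its occupied neighbours form exactly one $(d-1)$-dimensional face of the cube $x+Q_1$.

### 4.1 A half-space inequality

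The next lemma compares the ground lost when an extreme occupied site flips with the ground gained by flips ahead of it.

**Lemma 2.** Let $\ell\ne0$ be a linear functional, and suppose $0\in\eta\subset\{\ell\ge0\}$. Let $A$ be the set of occupied neighbours of $0$. Let $\tau=\min_A\ell$, with $\tau=0$ if $A$ is empty. If $0$ is not a spike, then
$$c\,\tau\,w(0)<W:=\sum_{y\in Q_2}\ell(y)^-\,w(y).$$

*Proof.* Put
$$k=|A|,\qquad S=\sum_{y\in Q_1}\ell(y)^-,\qquad G=\frac14\sum_{x,x'\in A}|\ell(x)-\ell(x')|.$$
If $\ell(y)<0$, at most one of any two opposite neighbours of $y$ is occupied. So $k(y)\le N/2$, and hence
$$w(y)\ge(N-1)\mathbf 1\{y\sim0\}+(N/2-1)\,\#\{x\in A:x\sim y\}.$$
For $x,x'\in A$, the site $x-x'\in Q_2$ is a neighbour of $x$. Summing over $y$ gives
$$W\ge(N-1)S+(N-2)G.\tag{5}$$

By scaling and lattice symmetry, assume that the first coefficient of $\ell$ is 1 and that the others lie in $[-1,1]$. Split $Q_1$ into the $n$ lines $\{(i,z):|i|\le M\}$. On line $z$ we have $\ell=i+u_z$, where $u_{-z}=-u_z$. Let $j_z$ be the number of points of $A$ on this line. Then
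$$u_z\ge\tau+j_z-R\qquad\text{whenever }j_z\ge1.\tag{6}$$

Let $\sigma(u)=\sum_{|i|\le M}|u+i|$, so that $2S=\sum_z\sigma(u_z)$. For an integer $1\le j\le R$, use $|u+i|+|u-i|\ge2|u|$ for $1\le i<j$, and $|u+i|+|u-i|\ge2i$ for $i\ge j$. This gives
$$\sigma(u)\ge(2j-1)|u|+R(R-1)-j(j-1).\tag{7}$$
Taking $j=1$ shows that $\sigma\geq MR$ and $S\ge nMR/2$. Equality in the latter requires every $u_z=0$.

We also have
$$\sigma(u_z)\ge\frac LR\big[\tau j_z-(\tau-R)^+(j_z-R)^+\big].\tag{8}$$
This is trivial if $j_z=0$. Otherwise, (6) and (7) with $j=R$ give $\sigma(u_z)\ge\frac LR[\tau j_z-(\tau-R)(j_z-R)]$. That proves (8) unless both $\tau<R$ and $j_z<R$. In this remaining case, take $j=j_z$ to get
$$\sigma(u_z)\ge(2j-1)\tau+(R-j)^2\ge(2j-1)\tau+(R-j)\tau/R=\tfrac LR\,\tau j .$$

*Case 1: $\tau\le M$ and $k\le n$.* Since $n\le N/2$ and $4M\le R^2$,
$$c\tau k(N-k)\le cMn(N-n)=\frac{2M^2}{R}\,n(N-1)\le\frac{MR}2\,n(N-1)\le(N-1)S\leq W.$$
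Equality throughout forces $M=\tau=1$, $k=n$ and $\ell(y)=y_1$. Then $0$ would be a spike.

*Case 2: $\tau\le M$ and $k>n$.* We claim that $\sigma(u_z)\ge\frac{2M}R\tau(j_z+j_{-z})$ for each $z$. If $j_z$ or $j_{-z}$ is zero, this follows from (8), because $\sigma$ is even. Otherwise (6) gives
$$\tau(j_z+j_{-z})\le2\tau(R-\tau)\le R^2/2,$$
and the claim follows from $\sigma\ge MR$. Summing over $z$ gives $\frac{2M}R\tau k\le S$. Since $N-k<N-n$, we get $c\tau k(N-k)<(N-1)S\leq W$.

*Case 3: $\tau>M$.* Here $1\le k\le N/2$, and $G=0$ if $k=1$. So (5) gives $W\ge(N-k)(S+G)$. As $c<L/R$, it suffices to prove
$$\tfrac LR\,\tau k\le S+G.\tag{9}$$
Let $X=\sum_z(j_z-R)^+$. By (6), every line meeting $A$ has $u_z>0$. Summing (8) over these lines gives
$$\tfrac LR\,\tau k\le S+\tfrac LR(\tau-R)^+X.$$
The distances from any real number to $j$ distinct integers sum to at least $(j-1)+(j-3)+\dots=\lfloor j^2/4\rfloor\ge R(j-R)^+$. Hence $G\ge kRX/4$.

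So (9) holds unless $X>0$ and $k<4L(\tau-R)/R^2$. In that event (6) gives $R<\tau\le M(d-1)$, so $d\ge3$. Using $\binom{d-1}2\le3^{d-3}\le L^{d-3}$ and $16M\le R^4$, we get
$$\frac LR\,\tau k\le\frac{4L^2}{R^3}\,\tau(\tau-R)\le\frac{8M^2L^2}{R^3}\binom{d-1}2\le\frac{8M^2}{R^3}\,n\le\frac{MR}2\,n\le S .$$
Thus (9) holds here too. ∎

### 4.2 A Lyapunov function

Distances below are Euclidean.

**Lemma 3.** Let $a_{12}=a_{21}=0$ and $\alpha,\beta\in[1,c]$. There are $C,\theta,\kappa>0$, depending only on $M$ and $d$, such that for every nonempty $\eta$, every site $z$ and all $K,t\geq0$,
$$P^\eta\big(\operatorname{dist}(z,\eta_t)>K\big)\le Ce^{-\theta K}\big(1+e^{\theta\operatorname{dist}(z,\eta)-\kappa t}\big).$$
By symmetry, the same holds for the set of vacant sites.

*Proof.* Take $z=0$. By the Feller property we may assume that $\eta$ is finite. The process then stays finite. It also stays nonempty, because isolated sites cannot flip. For $\varepsilon\in(0,1]$ define
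$$D(\eta)=\min_{x\in\eta}\big(|x|+\varepsilon\mathbf 1\{x\text{ is a spike}\}\big).$$
Let $x$ be a minimiser. For flips of positive rate put $\delta_y=D(\eta^y)-D(\eta)$, and let
$$\Psi=\sum_{y\in x+Q_2}r(y)\,\delta_y .$$
The increments in this sum are uniformly bounded, since $x$ can flip only if it has an occupied neighbour. Flips outside $x+Q_1$ cannot increase $D$. We show that, for a suitable $\varepsilon$, $\Psi$ is at most a negative constant when $|x|$ is large.

*The minimiser is not a spike.* We claim there is $\varepsilon$ such that $\Psi\le-\varepsilon$ whenever $x$ is not a spike and $|x|\ge1/\varepsilon$. Otherwise take counterexamples with $\varepsilon\to0$. Pass to a subsequence along which $\alpha$, $\beta$ and $x/|x|$ converge and $\zeta=(\eta-x)\cap Q_3$ is fixed.

Then $|x+y|-|x|\to\ell(y)$ for a nonzero linear functional $\ell$, and minimality gives $\ell\ge0$ on $\zeta$. Use the notation of Lemma 2 for $\zeta$. For flips of positive rate we have $\limsup\delta_x\le\tau$, and $\limsup\delta_{x+y}\le-\ell(y)^-$ when $y\ne0$. Since $\alpha\le c\beta$, Lemma 2 yields the contradiction
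$$0\le\limsup\Psi\le N^{-2}\big(\alpha\tau w(0)-\beta W\big)<0 .$$
Fix $\varepsilon$ as in the claim.

*The minimiser is a spike.* Now $M=1$, $d\ge2$ and $c=(N-1)/(N-n)$. Only a flip at $x$ can increase $D$. Say the occupied face is $x+\{y_1=1\}$. Put $\lambda=\beta(N-1)/N^2$ and $u=|x+e_1|-|x|$. Minimality gives $u\geq0$.

- The site $x$ flips at rate $\alpha n(N-n)/N^2\le n\lambda$, and $\delta_x\le u$.
- Each of the $n$ sites $y$ of the opposite face has neighbours of both types, so it flips at rate at least $\lambda$. Also $\delta_y\le\min(0,|y|-|x|)$, and the numbers $|y|-|x|$ sum to $-nu+O(1/|x|)$.
- The site $x+e_2$ also flips at rate at least $\lambda$. After this flip $x$ is no longer a spike, so $\delta_{x+e_2}\le-\varepsilon$.

Therefore $\Psi\le-\lambda\varepsilon+O(1/|x|)$, as required.

Now put $V=e^{\theta D}$ and use $e^{\theta\delta}-1=\theta\delta+O(\theta^2)$ for bounded $\delta$. For small $\theta$, the generator $\Omega$ satisfies $\Omega V\le-\kappa V+C'$ with constants $\kappa,C'>0$. Dynkin's formula, with localisation and Fatou's lemma, gives
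$$E\,V(\eta_t)\le e^{-\kappa t}V(\eta)+C'/\kappa.$$
Markov's inequality finishes the proof. ∎

### 4.3 Conclusion

We use the standard comparison with oriented percolation, in the following form.

**Comparison theorem** (Durrett [6, Theorems 4.2 and 4.3]). For each integer $J\ge1$ there is $\gamma>0$ with the following property. Let $K\geq 1$ be an integer, let $T>0$, and let $\mathcal G$ be a set of configurations determined by the types in $[-K,K]^d$. Suppose that for each initial configuration in $\mathcal G$ there is an event such that:

- it has probability at least $1-\gamma$;
- it is determined by the graphical construction in $[-JK,JK]^d\times[0,T]$;
- on it, both translates of $\eta_T$ by $\pm2Ke_1$ lie in $\mathcal G$.

Then $\liminf_{j\to\infty}P(\eta_{2jT}\in\mathcal G)>0$ from any translation invariant product measure that gives $\mathcal G$ positive probability.

Let $\mathcal G$ be the set of configurations with both types in $[-K,K]^d$, and let $T=\theta(2+\sqrt d)K/\kappa$. Suppose first that $a_{12}=a_{21}=0$. By Lemma 3, from any configuration in $\mathcal G$, both translates of $\eta_T$ lie in $\mathcal G$ with probability at least $1-8Ce^{-\theta K}$.

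To localise this event, use clocks of rate 4, which suffices whenever all $|a_{ij}|\le2$. Influence travels along chains of successive rings at neighbouring sites. The expected number of chains of length $l$ ending at a given site by time $T$ is at most $(4NT)^l/l!$.

Since $T$ is proportional to $K$, there is a $J$, independent of $K$, with the following property. With probability tending to 1 as $K\to\infty$, no chain in $\Lambda=[-JK,JK]^d$ reaches $[-3K,3K]^d$ by time $T$ from a site with a neighbour outside $\Lambda$.

Our good event is that there is no such chain, and that the process run with only the clocks in $\Lambda$ has both translates in $\mathcal G$ at time $T$. On this event the true process has both translates in $\mathcal G$ as well. Fix $K$ so that the event has probability at least $1-\gamma/2$, uniformly in $\alpha$, $\beta$ and the initial configuration in $\mathcal G$.

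Allowing $|a_{12}|,|a_{21}|\le\rho$ changes each flip rate by at most $2\rho$. It therefore changes the probability of the good event by at most $2\rho|\Lambda|T$. Choose $\rho<1/N$ so that this is at most $\gamma/2$. The comparison theorem gives
$$\liminf_{j\to\infty}P(\eta_{2jT}\in\mathcal G)>0.\tag{10}$$

It remains to deduce coexistence at every pair of sites. Suppose that $P(\eta_t(0)\ne\eta_t(v))\to0$ along a sequence $t\to\infty$, for some $v\ne0$. Write $t=2jT+s$ with $s\in[1,2T+1]$. Pass to a subsequence along which $s\to s_*$ and the law of $\eta_{2jT}$ converges to some $\nu$.

By (10), $\nu(\mathcal G)>0$. By the Feller property and translation invariance, $\eta_{s_*}$ is $v$-periodic $P^\nu$-almost surely. By (A), there is a nonconstant $\eta$ from which every accessible configuration, including $\eta$, is $v$-periodic. A single flip destroys periodicity, so no site of $\eta$ can flip.

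However, $\eta$ has two neighbouring sites of different types. They have a common neighbour $y$, because their translates of $Q_1$ share at least $R^d\ge3$ sites. This $y$ has neighbours of both types. So $\phi(y)\le-1/N+\rho<0$, and $r(y)>0$. This contradiction proves Theorem 5. ∎
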